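\documentclass[aps,pre,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Unbounded directed currents and a cube-root speed limit in phase-modulated driven lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast particles can be transported by a lattice of laterally oscillating square barriers when only the phases of the barriers may be adjusted. For every phase pattern of period $n$, an initially slow particle has speed $O(n^{1/3})$ at all times. An explicit chirped pattern attains this order. It destroys the invariant tori for one direction of motion, and the transport velocity of the enclosed layer of phase space is of order $n^{1/3}$, which is optimal. A second pattern gives a fixed thermal ensemble, at any positive temperature, an asymptotic current of at least $n^{1/8-\epsilon}$. The current is therefore unbounded at fixed barrier height, driving amplitude and frequency. The proofs make no assumption of ergodicity.
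\end{abstract}

\maketitle

\section{Introduction}

A periodically driven Hamiltonian system can move particles in a preferred direction although the force averages to zero. Such Hamiltonian ratchets have been realized with cold atoms \cite{Salger} and are reviewed in Ref.~\cite{Review}. A current requires that certain space-time symmetries are broken \cite{Flach}. Its value follows from a sum rule if the chaotic sea is assumed to be ergodic and its boundaries and islands are known \cite{Schanz}. In general the assumption is unproved, and the boundaries have to be found numerically.

Petri, Lenz, Diakonos and Schmelcher \cite{Petri} observed that the symmetries can be broken by phases alone. They considered identical, harmonically oscillating barriers whose phase shifts repeat after $n$ sites. Their simulations for $n\le10$ show tunable currents, with tabulated values up to about $0.12$ times the peak velocity of a barrier. Later work on related lattices found patterned deposition \cite{Liebchen}, density waves \cite{Waves}, long ballistic flights in quasiperiodic arrangements \cite{Wulf} and real-time control of the current \cite{Mukho}.

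Large velocities are known for other kinds of driving. Under a slow ac force the width of the chaotic layer \cite{Soskin} and its transport velocity \cite{Leoncini} can diverge as the frequency tends to zero. In the frame where the force is absent, however, the velocity of the lattice itself diverges at the same rate. Ratchet accelerators \cite{Gong,Dana} use $\delta$-kicks, which contain arbitrarily high frequencies. Closest to the mechanisms used below is the resonant acceleration by a wave with slowly oscillating wave number found in Ref.~\cite{Makarov}.

These works leave open how large a current can be generated by phases alone, with one fixed frequency and barriers of fixed speed. For the lattice of Ref.~\cite{Petri} we are not aware of a proof even that the current is nonzero. Here we show that the largest speed which slow particles can reach, and the largest transport velocity of the layer containing them, are both exactly of order $n^{1/3}$. We also show that the infinite-time current of a fixed thermal ensemble can be made to grow as a power of $n$. The results hold for all barrier heights and widths.

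Section \ref{sec:setup} defines the model and the phase patterns. In Sec.~\ref{sec:ps} we construct invariant tori for arbitrary phases and show how a chirp destroys them. Section \ref{sec:tr} treats the transport, and Sec.~\ref{sec:end} concludes. Three technical lemmas are proved in the appendices.

\section{Setup}\label{sec:setup}

We choose units in which the mass, the driving frequency and the driving amplitude equal one. The Hamiltonian of Ref.~\cite{Petri} is then
\begin{equation}\label{eq:H}
H=\frac{v^2}{2}+V_0\sum_{j\in\mathbb Z}\Theta\Big(\frac l2-\big|x-jD-\cos(t+\varphi_j)\big|\Big).
\end{equation}
The height $V_0>0$, the width $l>0$ and the spacing $D>2+l$ are arbitrary but fixed, and we write $\kappa=V_0l$. At a collision the energy is conserved in the rest frame of the edge. As usual, the null set of trajectories with grazing or accumulating collisions is discarded.

The phases satisfy $\varphi_{j+n}=\varphi_j \pmod{2\pi}$, so that a unit cell has length $nD$. Time reversal replaces $\varphi_j$ by $-\varphi_j$, and spatial reflection replaces it by $\varphi_{-j}+\pi$. Both exchange the two directions of motion. The current of an ensemble is
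\begin{equation}
J=\lim_{t\to\infty}\frac{\langle x(t)-x(0)\rangle}{t}.
\end{equation}
We study three setups.

(a) \emph{Arbitrary phases.} Only the period $n$ is prescribed.

(b) \emph{Chirped phase gradient.} The pattern
\begin{equation}\label{eq:chirp}
\varphi_j=-\tfrac32\,a\,j^{2/3}\quad(0\le j<n),\qquad a^3=\max\{3D^2,\,D^4/\kappa^2\},
\end{equation}
is repeated periodically.

(c) \emph{Ramped phase gradient.} The gradient is matched to an accelerating reference particle and is returned smoothly to its initial value at the end of the cell. The formula is given in Sec.~\ref{sec:thermal}.

The letters $c$ and $C$ denote positive constants which may change from line to line and never depend on $n$ or on the phases. We write $A\asymp B$ if $cB\le A\le CB$.

\section{Analysis of phase space}\label{sec:ps}

We first reduce the fast motion to a sequence of twist maps. We then locate invariant tori for setup (a) and exclude them for setup (b).

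\subsection{Poincar\'e map for fast particles}\label{sec:map}

The point $x=(j-\frac12)D$ is never covered by a barrier, and we call it gate $j$. Suppose that a particle crosses it with velocity $v_j>0$. Let $E_j=v_j^2/2$, let $t_j$ be the time at which free flight would bring the particle to $x=jD$, and put $\theta_j=t_j+\varphi_j$. In functions of $E$ we write $v=\sqrt{2E}$.

\begin{lemma}\label{lem:map}
A sufficiently fast particle is transmitted to the next gate. The map $T_j:(t_j,E_j)\mapsto(t_{j+1},E_{j+1})$ is given by
\begin{equation}\label{eq:map}
E_{j+1}=E_j+\partial_\theta P(\theta_j,E_{j+1}),\qquad
t_{j+1}=t_j+\alpha(E_{j+1})-\partial_EP(\theta_j,E_{j+1}),
\end{equation}
where, with $q=e^{|{\rm Im}\,\theta|}$,
\begin{equation}\label{eq:P}
\alpha=\frac Dv+O(v^{-3}),\qquad
P=-\frac{\kappa\sin\theta}{v^2}-\frac{\kappa\cos2\theta}{v^3}+O(q^3v^{-4}).
\end{equation}
Both functions are holomorphic in $\theta$ and $1/v$ for $q\le c|v|$, and $P$ is $2\pi$-periodic in $\theta$.
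\end{lemma}

The proof is in Appendix \ref{app:map}. By Cauchy's estimates the expansions may be differentiated, and each $\partial_E$ gains a factor $v^{-2}$. In particular $\alpha'=-Dv^{-3}+O(v^{-5})$, so $T_j$ is an exact area-preserving twist map.

Fix a large speed $v_0$. For any $v_{\max}>v_0$ we may multiply $P$ by a smooth function of $v$ which equals one on $[v_0,v_{\max}]$ and vanishes outside $[v_0/2,2v_{\max}]$. This changes the twist only by $O(v^{-6})$. The resulting \emph{truncated maps} are twist maps of a closed annulus.

We use four classical results.

\emph{Moser's twist theorem} \cite{Moser}. There is $\eta_0>0$ with the following property. Let $(\tau,Y)\mapsto(\tau+\gamma-Y+F_1,\,Y+F_2)$, with $\gamma$ real, be a real-analytic exact area-preserving map of the cylinder. If $F_1,F_2$ are holomorphic and bounded by $\eta_0$ for $|{\rm Im}\,\tau|\le1$, $|Y|\le10$, then there is an invariant graph in $|Y|<10$ on which the map is conjugate to an irrational rotation.

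\emph{Birkhoff's theorem} \cite{Herman,Mather84,Mather91}. Consider a finite composition of area-preserving twist maps of a closed annulus, all twisting in the same sense. Every invariant simple closed curve around the annulus is a graph, with a Lipschitz constant depending only on the maps. If no such curve lies in an interior band $E'\le E\le E''$, then some orbit passes from $E<E'$ to $E>E''$.

\emph{The Carleson--Hunt inequality} \cite{Carleson}. For all complex numbers $a_j$,
\begin{equation}\label{eq:CH}
\int_0^{2\pi}\max_{k\le N}\Big|\sum_{0\le j<k}a_je^{ij\alpha}\Big|^2d\alpha\le C\sum_{0\le j<N}|a_j|^2 .
\end{equation}

\emph{The Kusmin--Landau inequality} \cite{Graham}. If $\vartheta'$ is monotone on an interval and $0<\lambda\le|\vartheta'|\le\pi$ there, then the sum of $e^{i\vartheta(j)}$ over the integers of the interval has modulus at most $C/\lambda$.

A \emph{right torus} is an $n$-periodic sequence of simple closed curves $\Gamma_j$ around the cylinder, lying in $v\ge v_0$, with $T_j\Gamma_j=\Gamma_{j+1}$. By Birkhoff's theorem each $\Gamma_j$ is a graph over $t$. By exactness its mean height
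\begin{equation}
\bar E=\frac1{2\pi}\oint_{\Gamma_j}E\,dt
\end{equation}
does not depend on $j$. We call $(2\bar E)^{1/2}$ the speed of the torus. A \emph{left torus} is the time reverse of a right torus of the pattern $-\varphi_j$.

\subsection{Invariant tori for arbitrary phases}

The twist needs about $v^3$ sites to accumulate, while a single barrier changes the energy by about $v^{-2}$. Everything therefore depends on cancellations among the kicks.

Choose a reference energy $E_*$ with speed $v$, and a stretch of $N$ sites, which we label $0,\dots,N-1$. Put
\begin{equation}
\begin{gathered}
\alpha_*=\alpha(E_*),\qquad \mu=N|\alpha'(E_*)|,\qquad \vartheta_j=j\alpha_*+\varphi_j,\\
\tau_j=t_j-j\alpha_*,\qquad Y_j=\mu\,(E_j-E_*).
\end{gathered}
\end{equation}
The cancellation is measured by
\begin{equation}\label{eq:sigma}
\sigma=\mu\max_{k\le N}\bigg(v^{-2}\Big|\sum_{j<k}e^{i\vartheta_j}\Big|+v^{-3}\Big|\sum_{j<k}e^{2i\vartheta_j}\Big|\bigg).
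\end{equation}

\begin{lemma}\label{lem:av}
For each $r>0$ there is a constant $C_r$, independent of $\mu$, with the following property. If $C_r\sigma\le\frac12$, then all complex initial data with $|{\rm Im}\,\tau_0|\le1$ and $|Y_0|\le r$ satisfy
\begin{equation}\label{eq:av}
|Y_k-Y_0|+\Big|\tau_k-\tau_0+\frac kN\,Y_0\Big|\le C_r\sigma+o(1),\qquad 0\le k\le N .
\end{equation}
Here $o(1)$ refers to $v\to\infty$. It is uniform in the phases, in the data, and in $\mu$ on compact subsets of $(0,\infty)$.
\end{lemma}

\pf As long as $|Y_j|\le r+1$ and $|{\rm Im}\,\tau_j|\le r+2$, Lemma \ref{lem:map} gives
\begin{align}
\tau_{j+1}-\tau_j&=-Y_{j+1}/N+O(v^{-4}),\label{eq:tau}\\
Y_{j+1}-Y_j&=\mu\kappa\big[-v^{-2}\cos(\tau_j+\vartheta_j)+2v^{-3}\sin2(\tau_j+\vartheta_j)\big]+O(v^{-4}).\label{eq:Y}
\end{align}
Since $N=O(v^3)$, the remainders add up to $O(1/v)$. By Eq.~\eqref{eq:tau} the total variation of $\tau_j$ is at most $r+2$. Hence the moduli and total variations of $e^{\pm i\tau_j}$ and $e^{\pm2i\tau_j}$ are bounded in terms of $r$ alone. Summation by parts in Eq.~\eqref{eq:Y} gives the bound on $Y_k-Y_0$, and summing Eq.~\eqref{eq:tau} gives the bound on $\tau_k$. For large $v$ the right-hand side of Eq.~\eqref{eq:av} is below one, so by induction the two assumed inequalities hold up to $k=N$. \eop

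Suppose that the pattern has period $N$. By Lemma \ref{lem:av} with $r=10$, Moser's theorem applies to the return map as soon as $\sigma$ is below a constant $\sigma_0$ and $v$ is large. Thus
\begin{equation}\label{eq:crit}
\sigma\le\sigma_0\quad\Longrightarrow\quad\text{there is a right torus with $|E-E_*|\le11/\mu$ at all gates.}
\end{equation}

\begin{theorem}[Speed limit]\label{th:limit}
There is $C=C(V_0,l,D)$ such that for every pattern of period $n$ every trajectory obeys
\begin{equation}
|v(t)|\le C\big(|v(0)|+n^{1/3}\big)\qquad\text{for all }t .
\end{equation}
\end{theorem}

\pf Let $N$ be a multiple of $n$, which we regard as the period, and put $v_N=AN^{1/3}$. As $v$ runs through $[v_N,2v_N]$, the number $\alpha_*$ covers an interval of length at least $D/(3v_N)$. By Eq.~\eqref{eq:CH} with $a_j=e^{i\varphi_j}$, some $v$ in this range satisfies
\begin{equation}
\max_{k\le N}\Big|\sum_{j<k}e^{i\vartheta_j}\Big|\le C\sqrt{Nv_N}.
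\end{equation}
The second sum in Eq.~\eqref{eq:sigma} is at most $N$, and $\mu\asymp A^{-3}$. Hence $\sigma\le C(A^{-9/2}+A^{-6})$. We fix $A$ so that this is below $\sigma_0$. For all $N$ above a constant $N_0$, Eq.~\eqref{eq:crit} gives a right torus on which the velocity is $v+o(1)$. The same argument for $-\varphi_j$ gives a left torus.

The map $T_j$ takes the region above $\Gamma_j$ onto the region above $\Gamma_{j+1}$, and a passage through an edge changes a large velocity $v$ by $O(1/v)$. A trajectory whose speed exceeds $3v_N$ at some time therefore lies beyond one of the two tori at all earlier and later times. This is impossible if $|v(0)|\le v_N/2$. The theorem follows by taking the least multiple $N\ge N_0$ of $n$ with $v_N\ge2|v(0)|$. \eop

Selecting good energies by a maximal inequality is familiar from the spectral theory of Schr\"odinger operators \cite{Christ}.

\subsection{Destruction of tori by a chirped gradient}

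In setup (b) a particle of velocity $v>0$ is in resonance with the barriers near a site $j\asymp v^3$. The resonance lasts for about $v^2$ sites, so the kicks add up to an energy change of order one. The exponent $2/3$ makes this change independent of $v$. Fast particles moving to the left meet no such resonance.

\begin{theorem}\label{th:chirp}
For setup (b) there are constants $v_1$ and $c_1>0$ such that the following holds for large $n$.

(i) No right torus has its speed in $[v_1,c_1n^{1/3}]$.

(ii) A nonempty open set of trajectories starts with $0<v<v_1$ and reaches $v>c_1n^{1/3}$.

(iii) For each fixed $\eta>0$ and $n\ge n(\eta)$ there is a left torus of speed $\eta n^{1/3}+o(1)$.
\end{theorem}

\pf (i) We use the fact that trajectories on a torus cannot overtake each other, as in Refs.~\cite{Mather84,MacKay}. Suppose that a right torus has the large speed $v$, and take $E_*=\bar E$. In the first unit cell $\vartheta_j=\vartheta(j)$, where $\vartheta(s)=\alpha_*s-\frac32as^{2/3}$. This function is stationary at $s_*=(a/\alpha_*)^3$, and
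\begin{equation}
\beta:=\vartheta''(s_*)=\frac{\alpha_*^4}{3a^3}\asymp v^{-4},\qquad \vartheta'''(s)=O(v^{-7})\quad\text{for }s\asymp s_* .
\end{equation}
Choose $c_1$ so that $v\le c_1n^{1/3}$ implies $2s_*\le n$. Put $h=v^{11/5}$, $N=\lfloor1/|\alpha'(E_*)|\rfloor$ and
\begin{equation}
j_1=\lfloor s_*-h\rfloor,\qquad j_2=\lfloor s_*+h\rfloor,\qquad j_0=j_1-N,\qquad j_3=j_2+N .
\end{equation}
Then $\mu=1+o(1)$. Since $a^3\ge3D^2$, we have $N\le(\frac13+o(1))s_*$, and all four sites lie in $[s_*/2,3s_*/2]$.

On the stretches $[j_0,j_1]$ and $[j_2,j_3]$ the derivative $\vartheta'$ is monotone, with $cv^{-9/5}\le|\vartheta'|\le C/v$. The Kusmin--Landau inequality gives $\sigma=O(v^{-1/5})$. By Lemma \ref{lem:av} each of these stretches acts, for bounded $Y$, as
\begin{equation}\label{eq:drift}
(\tau,Y)\mapsto(\tau-Y,\,Y)+o(1).
\end{equation}

The maps between the graphs $\Gamma_j$ are increasing in $t$ and commute with $t\mapsto t+2\pi$. The time lag between two trajectories on the torus therefore changes by less than $2\pi$. The graph $\Gamma_{j_0}$ has a point with $Y=0$. By Eq.~\eqref{eq:drift} it has none with $|Y|=10$, and so $|Y|<10$ on all of it.

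On the middle stretch $[j_1,j_2]$ we have $|E_j-E_*|\le Chv^{-2}$. Hence $\tau_j$ varies there by $O(h^2v^{-5})=O(v^{-3/5})$. Summing the first equation in \eqref{eq:map} gives
\begin{equation}
E_{j_2}-E_{j_1}=-\kappa v^{-2}\,{\rm Re}\big(e^{i\tau_{j_1}}G\big)+O(v^{-2/5}),\qquad G=\sum_{j_1\le j<j_2}e^{i\vartheta_j}.
\end{equation}
To evaluate $G$ we replace the sum by an integral, replace $\vartheta$ by its quadratic Taylor polynomial at $s_*$, and extend the integral to the real line. The three errors are $O(1+\beta h^2)$, $O(h^4v^{-7})$ and $O(1/(\beta h))$, and each is $O(v^{9/5})$. The Fresnel integral has modulus $(2\pi/\beta)^{1/2}$. Therefore
\begin{equation}
\kappa v^{-2}|G|=K+o(1),\qquad K=\frac{\kappa\sqrt{6\pi a^3}}{D^2}\ge\sqrt{6\pi}>\pi .
\end{equation}
When the three stretches are combined, $Y$ drops out of the sum
\begin{equation}
\tau_{j_0}+\tau_{j_3}=2\tau_{j_1}+K\cos(\tau_{j_1}+\arg G)+o(1).
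\end{equation}
Along the torus the left-hand side is an increasing function of $\tau_{j_1}$. As $\tau_{j_1}+\arg G$ goes from $0$ to $\pi$, the right-hand side changes by $2\pi-2K+o(1)$. This is negative once $v$ exceeds a constant $v_1\ge2v_0$, which is a contradiction.

(ii) The argument used the form of the map only at energies within $O(v^{1/5})$ of $\bar E$. It therefore applies to the truncated maps with $v_{\max}=2c_1n^{1/3}$. Their return map has no invariant curve in the band $v_1\le v\le c_1n^{1/3}$, and by Birkhoff's theorem an orbit crosses this band upwards. Take the first gate at which it is above the band, and the last earlier gate at which it is below. Between these gates the truncation plays no role, so this segment is a true trajectory. By continuity all nearby trajectories cross the band as well.

(iii) Take the pattern $-\varphi_j$, with $N=n$ and $v=\eta n^{1/3}$. Then $\mu\to D/\eta^3$. The derivative $\vartheta'=\alpha_*+as^{-1/3}$ is monotone, exceeds $\alpha_*$, and is below $\pi/2$ except on a bounded number of sites. Both sums in Eq.~\eqref{eq:sigma} are thus $O(v)$. Hence $\sigma\to0$, and Eq.~\eqref{eq:crit} applies. \eop

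Part (ii) shows that the exponent in Theorem \ref{th:limit} cannot be lowered.

\section{Transport of particles}\label{sec:tr}

We now take $x$ modulo $nD$ and $t$ modulo $2\pi$. The region between a left and a right torus is invariant and has finite volume with respect to the invariant measure $d\Omega=dx\,dv\,dt$. By the proof of Theorem \ref{th:limit} such regions exhaust phase space (for this purpose the period may be replaced by a multiple). The ergodic theorem then shows that the asymptotic velocity $\bar v=\lim_{t\to\infty}[x(t)-x(0)]/t$ exists almost everywhere, and that
\begin{equation}\label{eq:erg}
\int_X\bar v\,d\Omega=\int_Xv\,d\Omega
\end{equation}
for every bounded invariant set $X$. This does not require ergodicity. By Theorem \ref{th:limit} and dominated convergence, every ensemble with a density and with $\langle|v(0)|\rangle<\infty$ has a current, and
\begin{equation}\label{eq:Jupper}
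J=\langle\bar v\rangle,\qquad |J|\le C\big(\langle|v(0)|\rangle+n^{1/3}\big).
\end{equation}

\subsection{Transport velocity of the central layer}

For large $n$ let $\mathcal L$ be the region between the slowest right torus and the slowest left torus of speed at least $v_1$. These tori exist for every pattern. Indeed, the proof of Theorem \ref{th:limit} with $N=n$ gives a torus in each direction on which every orbit is dense. Any slower torus is disjoint from it and lies inside it, and the slower tori form a compact family because they share a Lipschitz constant. If the minimum is attained more than once, any choice will do. The transport velocity of the layer is
\begin{equation}
v_{\mathcal L}=\frac1{\Omega(\mathcal L)}\int_{\mathcal L}v\,d\Omega .
\end{equation}
By Eq.~\eqref{eq:erg} it is the current of an ensemble that fills $\mathcal L$ uniformly. It is the phase-space average of Refs.~\cite{Schanz,Petri}, with the regular parts of the layer included.

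\begin{theorem}\label{th:layer}
For large $n$ the supremum of $|v_{\mathcal L}|$ over all patterns of period $n$ is of order $n^{1/3}$. Setup (b) satisfies $v_{\mathcal L}\ge cn^{1/3}$.
\end{theorem}

\pf For every pattern $|v|\le Cn^{1/3}$ on $\mathcal L$. This gives the upper bound, and also $\Omega(\mathcal L)\le2\pi nD\cdot2Cn^{1/3}$. Since $\mathcal L$ is invariant, its flux $\int v\,dv\,dt$ through a point $x$ during one driving period does not depend on $x$. At a gate $v\,dv=dE$, so the flux equals $2\pi(\bar E_+-\bar E_-)$, where $\bar E_\pm$ belong to the right and left boundary. This gives the sum rule (compare Ref.~\cite{Schanz})
\begin{equation}
v_{\mathcal L}=\frac{2\pi nD\,(\bar E_+-\bar E_-)}{\Omega(\mathcal L)} .
\end{equation}
For setup (b), Theorem \ref{th:chirp} gives $\bar E_+\ge c_1^2n^{2/3}/2$ and $\bar E_-=o(n^{2/3})$. \eop

\subsection{Current of a thermal ensemble}\label{sec:thermal}

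The ensemble in Theorem \ref{th:layer} depends on the lattice. We now fix the ensemble in advance. It is called \emph{admissible} if its density in $(x,v)$ at $t=0$ is continuous and positive, and all moments of $v$ are finite. An example is a Gaussian cloud with Maxwellian velocities at any positive temperature, which initially has zero mean velocity.

\begin{theorem}\label{th:thermal}
For every $\epsilon>0$ there is a sequence of patterns of period $n$ such that every admissible ensemble has
\begin{equation}
J\ge n^{1/8-\epsilon}
\end{equation}
for all sufficiently large $n$. The reflected patterns give $J\le-n^{1/8-\epsilon}$.
\end{theorem}

The pattern captures a small bunch of particles and accelerates it to a speed of order $n^{1/4}$. The bunch can lose this speed only slowly, and a left torus excludes fast motion in the opposite direction. A volume argument turns these facts into a statement about infinite times. Capture and storage are modeled on phase stability \cite{McMillan} and beam stacking \cite{Symon} in particle accelerators.

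\paragraph{The ramped gradient.} Fix $0<\delta<1/100$ and put $u=n^\delta$ and $R=\lceil u^3\rceil$. Let $v_{\rm in}$ be a large constant depending on $\delta$, and let $n$ be large compared with it. For a continuous site variable $s\ge-R$ we define the reference energy and speed by
\begin{equation}
\hat E(s)^2=\frac{v_{\rm in}^4}4+\frac\kappa2\,\rho(s),\qquad \rho(s)=\frac{s^2}{s+R^2},\qquad \hat v=(2\hat E)^{1/2}.
\end{equation}
The reference phase $\hat\theta(s)$ is defined by $\partial_\theta P(\hat\theta(s),\hat E(s+1))=\hat E(s+1)-\hat E(s)$. By Lemma \ref{lem:map} this reads
\begin{equation}\label{eq:thetahat}
-\cos\hat\theta+O(1/\hat v)=[\rho(s+1)-\rho(s)]\,\frac{\hat E(s+1)}{\hat E(s+1)+\hat E(s)} .
\end{equation}

We have $\rho'=1-R^4/(s+R^2)^2$. On a complex disc of radius $c(R+|s|)$ about $s$, with $c$ small, $\rho'$ therefore changes by $O(c)$ and $\rho$ by $O(c)(1+\rho(s))$. Thus $\hat E$ is holomorphic and has small relative variation on the disc, and the last factor in Eq.~\eqref{eq:thetahat} is $\frac12+O(1/(R+|s|))$. For real $s$ the right-hand side lies in $[-o(1),\frac12+o(1)]$. There is a unique solution $\hat\theta\in[\pi/3,3\pi/4]$, and it extends to a bounded holomorphic function on these discs.

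The total variation of $\hat\theta$ on $s\ge0$ is bounded independently of $R$ and $v_{\rm in}$. This is because $\hat\theta$ is a smooth function of $1/\hat v(s+1)$ and of the two factors in Eq.~\eqref{eq:thetahat}. Both $1/\hat v$ and the first factor are monotone and bounded, and the second factor has derivative $O((R+s)^{-2})$.

Now put
\begin{equation}
g_0(s)=\hat\theta(s)-\hat\theta(s+1)+\alpha(\hat E(s+1))-\partial_EP(\hat\theta(s),\hat E(s+1)).
\end{equation}
Since $\hat v\le v_{\rm in}+C|s|^{1/4}=o(R+|s|)$, Cauchy's estimates give
\begin{equation}\label{eq:g0}
g_0=\alpha(\hat E)+O\Big(\hat v^{-4}+\frac1{R+|s|}\Big),\qquad
\frac D{2\hat v}\le g_0\le\frac{2D}{\hat v},\qquad
|g_0^{(i)}|\le\frac{C_i}{\hat v\,(R+|s|)^{i}} .
\end{equation}
To close the pattern, let $\zeta$ be a smooth nondecreasing function which vanishes on $(-\infty,-1]$ and equals one on $[0,\infty)$. For $0\le s\le n$ and $z=(s-n)/R$ set
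\begin{equation}
g(s)=[1-\zeta(z)]\,g_0(s)+\zeta(z)\,g_0(s-n)+\lambda_n\,\zeta'(z)/R ,
\end{equation}
where $\lambda_n\in[0,7]$ is chosen so that $\sum_{0\le j<n}g(j)\in2\pi\mathbb Z$. The $n$-periodic extension of $g$ is smooth, and
\begin{equation}\label{eq:g}
0<g\le3D/v_{\rm in},\qquad |g^{(i)}|\le C_iR^{-i}.
\end{equation}
Setup (c) is the pattern
\begin{equation}
\varphi_0=\hat\theta(0)-\frac D{2v_{\rm in}},\qquad \varphi_{j+1}=\varphi_j-g(j).
\end{equation}
By construction, the particle that crosses gate $0$ at $t=0$ with velocity $v_{\rm in}$ has $(\theta_j,E_j)=(\hat\theta(j),\hat E(j))$ for $0\le j\le n-R$. We write $U=\hat v(n)\asymp n^{1/4}$.

\paragraph{Capture and blocking.} The next two lemmas are proved in Appendices \ref{app:capture} and \ref{app:left}.

\begin{lemma}\label{lem:capture}
There is an exponent $p$, depending only on $V_0$, $l$ and $D$, with the following property. Let $B$ be the disc of radius $R^{-p}$ about $(\hat\theta(0),\hat E(0))$ at gate $0$. Every trajectory starting in $B$ reaches gate $n-R$ with velocity $(1+o(1))U$.
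\end{lemma}

\begin{lemma}\label{lem:left}
Setup (c) has a left torus on which the speed is $(1+o(1))u$ everywhere.
\end{lemma}

\paragraph{Storage.} In the following unit cells the bunch is no longer synchronized with the barriers. The resonant energy increases along each cell, however, so the resonance cannot carry the bunch downwards.

\begin{lemma}\label{lem:store}
A trajectory that crosses a gate with $v\ge3U/4$ has $v\ge U/2$ at all gates of the next $M=\lfloor cU\rfloor$ unit cells.
\end{lemma}

\pf Before its speed drops below $U/2$, the particle must lose an energy of order $U^2$ with its speed in $[U/2,U]$. It suffices to show that in this range it loses at most $CU$ on any part of one unit cell. The last $R$ sites contribute $O(RU^{-2})$, so we consider $0\le j\le n-R$.

Let $d_j=\alpha(E_j)-g(j)$ be the detuning. Then $|d_j|\le1$ and
\begin{equation}\label{eq:fast}
\theta_{j+1}-\theta_j=d_j+O(U^{-4}),\qquad E_{j+1}-E_j=-\kappa v_j^{-2}\cos\theta_j+O(U^{-3}).
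\end{equation}
Call a site early if $\hat v(j)\le U/10$, and late otherwise. By Eq.~\eqref{eq:g0}, on the early sites $|d_j|\ge2D/U$, and the total variation of $g$ is $O(\log n)$. On the late sites $j\ge cn$, and hence $g(j)=\alpha(\hat E(j))+O(U^{-4})$ and $g'=O(U^{-5})$. Call a site resonant if $|d_j|<U^{-2}$.

On a stretch without resonant sites consider
\begin{equation}
F_j=\frac{\sin(\theta_j-d_j/2)}{2v_j^2\sin(d_j/2)}=O(1).
\end{equation}
Equation \eqref{eq:fast} gives
\begin{equation}
F_{j+1}-F_j=v_j^{-2}\cos\theta_j+O(U^{-4})+O\Big(\frac{U^{-5}+|g(j+1)-g(j)|}{U^2\,|d_jd_{j+1}|}\Big).
\end{equation}
The last term is $O(U^{-3})$ on each late site, and its sum over the early sites is $O(\log n)$. Since $n\asymp U^4$, summation shows that the energy changes by $O(U)$ on the stretch.

A resonant site is late, so there $|\alpha(E_j)-\alpha(\hat E(j))|\le2U^{-2}$, and hence $|E_j-\hat E(j)|\le CU$. Since $\hat E$ is increasing, at most $2CU$ is lost between the first and the last resonant site. The stretches before and after them contain no resonant sites. \eop

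\paragraph{Proof of Theorem \ref{th:thermal}.} The argument is related to Kac's lemma on return times \cite{Kac}. Let $|B|=\pi R^{-2p}\asymp n^{-6p\delta}$ be the area of $B$, and put
\begin{equation}
w=\tfrac15\sqrt{M|B|}\asymp n^{1/8-3p\delta}.
\end{equation}
We may assume $\epsilon<1/16$, and we choose $\delta$ with $9p\delta<\epsilon$. Then $u=o(w)$ and $w=o(U)$.

Let $X$ be the set of states with $\bar v\le w$ that lie between the left torus of Lemma \ref{lem:left} and the right torus from the proof of Theorem \ref{th:limit}. It is invariant, so Eq.~\eqref{eq:erg} gives $\int_X(v-w)\,d\Omega\le0$. Since $v\ge-2u$ on $X$,
\begin{equation}\label{eq:balance}
\int_X(v-w)_+\,d\Omega\le\int_X(w-v)_+\,d\Omega\le\pi nD\,(w+2u)^2 ,
\end{equation}
where the subscript denotes the positive part.

Let $B'$ be the part of $B$ on which $\bar v\le w$, and follow each of its points through $M+1$ unit cells. By Lemmas \ref{lem:capture} and \ref{lem:store} these trajectories enter all cells but the first with $v\ge U/2$. They do not return to $B$, so they sweep out a tube in $X$ without overlap. The volume element of this tube is $dt_0\,dE_0$ times the time along the trajectory. In the last $M$ cells $v-w\ge v/2$, so the time integral of $(v-w)_+$ along each trajectory is at least $MnD/2$. Equation \eqref{eq:balance} now gives
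\begin{equation}
|B'|\le\frac{2\pi(w+2u)^2}M=\Big(\frac{2\pi}{25}+o(1)\Big)|B|\le\frac{|B|}2 .
\end{equation}

Near $(x,v)=(-D/2,v_{\rm in})$ the initial data are related to the section by $(t_0,E_0)=(-x/v,\,v^2/2)$, which preserves area. The density of the ensemble is bounded below there. A fraction at least $c|B|$ of the ensemble therefore has $\bar v>w$, where $c$ depends on the ensemble and on $\delta$.

By Lemma \ref{lem:left}, all particles with $|v(0)|\le u/2$ have $\bar v\ge-2u$. The remaining particles contribute $o(1)$ to $J$, by Theorem \ref{th:limit} and the finiteness of all moments. Altogether
\begin{equation}
J\ge c\,|B|\,w-2u-o(1)\ge c\,n^{1/8-9p\delta}-3n^\delta\ge n^{1/8-\epsilon}
\end{equation}
for large $n$. The last assertion follows because the mirror image of an admissible ensemble is admissible. \eop

\section{Conclusions and outlook}\label{sec:end}

Phase shifts alone produce currents of unlimited size, in either direction, in a lattice whose barriers never move faster than unit speed. The limiting quantity is the length of the unit cell. The speed attainable by slow particles and the transport velocity of the central layer are both at most of order $n^{1/3}$, and the chirp \eqref{eq:chirp} attains both bounds. For a fixed thermal ensemble the best current lies between $n^{1/8-\epsilon}$ and $Cn^{1/3}$.

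The exact exponent for a fixed ensemble remains open. Theorem \ref{th:layer} does not settle it, because we have not shown that initially slow particles fill a finite fraction of the layer. Theorem \ref{th:thermal} also needs some initial weight near the fixed velocity $v_{\rm in}$, so it does not cover ensembles confined to very small velocities. Finally, the results are asymptotic and the constants have not been optimized. It would be useful to know at which periods the growth becomes visible.

\appendix

\section{Derivation of the Poincar\'e map}\label{app:map}

We prove Lemma \ref{lem:map}. Let $v=1/\varepsilon$, $\tilde v$ and $v'$ be the velocities before, inside and after the barrier. Let $\xi_1,\xi_2$ be the driving phases at entry and exit, and $b_i=-\sin\xi_i$ the velocities of the barrier at these moments. With
\begin{equation}
W(\tilde v,b)=b+(\tilde v-b)\sqrt{1+2V_0/(\tilde v-b)^2},
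\end{equation}
the passage is described by
\begin{equation}
\begin{gathered}
\xi_1=\theta+\varepsilon(\cos\xi_1-l/2),\qquad v=W(\tilde v,b_1),\\
\tilde v\,(\xi_2-\xi_1)=l+\cos\xi_2-\cos\xi_1,\qquad v'=W(\tilde v,b_2).
\end{gathered}
\end{equation}
For small $|\varepsilon|q$ these equations are solved in turn by contraction, so the solutions are holomorphic. For real data the particle is always faster than the barrier and meets each edge once. We find $\tilde v=v+O(\varepsilon)$ and
\begin{equation}
\xi_2-\xi_1=\varepsilon l\,[1-\varepsilon\sin\theta+O(\varepsilon^2q^2)],\qquad
\tfrac12(\xi_1+\xi_2)=\theta+\varepsilon\cos\theta+O(\varepsilon^2q^2).
\end{equation}
Consequently $b_2-b_1=-\varepsilon l\,[\cos\theta-\varepsilon\sin2\theta+O(\varepsilon^2q^3)]$. Between $b_1$ and $b_2$ we have $\partial_bW=V_0\varepsilon^2[1-2\varepsilon\sin\theta+O(\varepsilon^2q^2)]$. Multiplying the two expressions gives $v'-v$, and hence
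\begin{equation}\label{eq:dE}
E'-E=-\kappa\varepsilon^2\cos\theta+2\kappa\varepsilon^3\sin2\theta+O(\varepsilon^4q^3).
\end{equation}
Put $\theta'=t_{j+1}+\varphi_j=\xi_2+(D-l/2-\cos\xi_2)/v'$. Then
\begin{equation}\label{eq:dt}
\theta'-\theta-\frac D{v'}=(\xi_2-\xi_1)\Big(1-\frac{\tilde v}v\Big)+\Big(\cos\xi_2+\frac l2\Big)\Big(\frac1v-\frac1{v'}\Big)=O(\varepsilon^3).
\end{equation}
We may take $(\theta,E')$ as independent variables and replace $\varepsilon$ by $1/v'$ within the stated errors.

The collision law says that $v\,dx-H\,dt$, restricted to the world line of an edge, is the same on both sides. The action from gate to gate is $2\pi$-periodic in the initial time, and therefore $E\,d\theta-E'd\theta'$ is exact on the cylinder. (The shift by $D/(2v)$ in the definition of $t_j$ adds only an exact form.) It follows that $(E-E')\,d\theta+(\theta'-\theta)\,dE'$ is exact as well. Thus $E'-E$ has zero mean in $\theta$ at fixed $E'$. Let $P$ be its primitive in $\theta$ with zero mean. Closedness of the form shows that $\theta'-\theta+\partial_EP$ depends only on $E'$, and we call it $\alpha(E')$. Equations \eqref{eq:dE} and \eqref{eq:dt} now give Eq.~\eqref{eq:P}. \eop

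\section{Stability of the accelerated bunch}\label{app:capture}

We prove Lemma \ref{lem:capture}. The constants in this appendix do not depend on $\delta$ or $v_{\rm in}$. Let $\psi=\theta_j-\hat\theta(j)$ and $y=E_j-\hat E(j)$. By Eq.~\eqref{eq:map} one step is
\begin{equation}\label{eq:dev}
y'=y+\partial_\psi\mathcal H_j(\psi,y'),\qquad \psi'=\psi-\partial_y\mathcal H_j(\psi,y').
\end{equation}
Here $\mathcal H_j(\psi,y)$ is the function $P(\theta,E)-\int^E\alpha$ at $(\hat\theta(j)+\psi,\hat E(j+1)+y)$, with its constant and linear Taylor terms removed. Write $v=\hat v(j+1)$. In the box $|\psi|\le1/10$, $|y|\le v^{1/2}$ we have $\sin(\hat\theta+\psi)>1/2$, and so
\begin{equation}\label{eq:hess}
\partial_y^2\mathcal H_j\asymp v^{-3},\qquad \partial_\psi^2\mathcal H_j\asymp v^{-2},\qquad \partial_\psi\partial_y\mathcal H_j=O(v^{-4}).
\end{equation}
Hence $L_j:=v^2\mathcal H_j\asymp\psi^2+y^2/v$.

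\emph{The sites $j\le R^2$.} Let $A_1,A_2,A_3$ be the three derivatives in Eq.~\eqref{eq:hess} at the origin, in that order. The linearized step has determinant one, so it preserves the quadratic form $\psi y'-\psi'y$. This form is a multiple of
\begin{equation}
Q_j=A_1y^2+A_2\psi^2+(A_1A_2+2A_3-A_3^2)\,\psi y\asymp v^{-3}y^2+v^{-2}\psi^2 .
\end{equation}
As a function of the parameters it satisfies $|\partial_{\hat\theta}Q|+v|\partial_vQ|\le CQ$. Therefore $Q_{j+1}\le Q_j\exp(C|\Delta\hat\theta|+C\Delta\log v)$. The variation of $\hat\theta$ is bounded, and that of $\log v$ on these sites is $O(\log R)$. Every product of consecutive linearized steps thus has norm at most $R^{p_1}$, where $p_1$ depends only on $V_0,l,D$.

The nonlinear part of a step is $O(|Z|^2)$, where $Z=(\psi,y)$. Suppose that $|Z_i|\le2R^{p_1}|Z_0|$ for $i<j$. Variation of constants gives
\begin{equation}
|Z_j|\le R^{p_1}|Z_0|+CR^{2+3p_1}|Z_0|^2 .
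\end{equation}
With $p=2p_1+3$ and $|Z_0|\le R^{-p}$, this is at most $2R^{p_1}|Z_0|$. By induction $|Z_j|\le2R^{-3}$ for $j\le R^2$.

\emph{The sites $j\ge R^2$.} Here $v\asymp j^{1/4}$. Equations \eqref{eq:dev} and \eqref{eq:hess} give $|\psi'-\psi|\le Cv^{-5/2}L_j^{1/2}$ and $|y'-y|\le Cv^{-2}L_j^{1/2}$. Expand both terms of $\mathcal H_j(\psi',y')-\mathcal H_j(\psi,y)$ about $(\psi,y')$. The first-order terms cancel by Eq.~\eqref{eq:dev}, and the second-order terms are $O(v^{-7}L_j)$. Thus
\begin{equation}\label{eq:L1}
L_j(\psi',y')\le(1+Cv^{-5})\,L_j(\psi,y).
\end{equation}
It remains to compare $L_{j+1}$ with $L_j$. By Lemma \ref{lem:map},
\begin{equation}
L_j=\frac{Dy^2}{2v}+\kappa\big[\sin\hat\theta+\psi\cos\hat\theta-\sin(\hat\theta+\psi)\big]+O\Big(\frac{\psi^2+y^2/v}{v}\Big).
\end{equation}
The first term decreases as $v$ grows. By Cauchy's estimate the $v$-derivative of the remainder is $O(L_j/v^2)$, and $\partial_{\hat\theta}L_j=O(L_j)$. Since $\Delta v\ge0$,
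\begin{equation}\label{eq:L2}
L_{j+1}\le\big(1+C|\Delta\hat\theta|+C\Delta v/v^2\big)L_j .
\end{equation}
The sums of $v^{-5}$, $|\Delta\hat\theta|$ and $\Delta v/v^2$ are bounded. By Eqs.~\eqref{eq:L1} and \eqref{eq:L2}, $L_j$ remains $O(R^{-6})$ along the trajectory, which therefore stays in the box up to $j=n-R$. Since $\hat v(n-R)=(1+o(1))U$, the lemma follows. \eop

\section{The left torus of the ramped gradient}\label{app:left}

We prove Lemma \ref{lem:left} by finitely many averaging steps followed by Moser's theorem, as in the theory of perpetual adiabatic invariants \cite{AKN}. Constants may now depend on $\delta$. Let $k_0=\lceil10/\delta\rceil$ and $m_0=4k_0$. We require $v_{\rm in}\ge3Dm_0$, so that $m_0g\le1$ by Eq.~\eqref{eq:g}.

For the pattern $-\varphi_j$ use the variables $\theta=t_j-\varphi_j$ and $I=E/u^2$. The step at site $s=j$ is
\begin{equation}\label{eq:nf}
I'=I+\partial_\theta\Pi(\theta,I',s),\qquad \theta'=\theta+\omega(I',s)-\partial_I\Pi(\theta,I',s),
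\end{equation}
with $\Pi=P/u^2$ and $\omega=g(s)+\alpha(u^2I)$. We start on the complex domain $|{\rm Im}\,\theta|\le\frac12\log u$, $|I-\frac12|\le\frac1{10}$.

Write $F=O_*(A)$ if $F$ is holomorphic in $(\theta,I)$, smooth and $n$-periodic in $s$, and $|\partial_s^iF|\le C_iAu^{-2i}$ for all $i\ge0$. By Lemma \ref{lem:map},
\begin{equation}\label{eq:ind}
\omega=g(s)+\frac D{u\sqrt{2I}}+O_*(u^{-3}),\qquad \Pi=O_*(u^{-k})
\end{equation}
holds with $k=3$. We show that a change of variables raises any $k\ge3$ by one.

For $1\le m\le m_0$ the real part of $m\omega$ lies in $[c/u,2]$ and its imaginary part is $O(1/u)$. By Eq.~\eqref{eq:g}, $\partial_s^i\omega=O(u^{-1-2i})$ for $i\ge1$. Hence $(1-e^{\pm im\omega})^{-1}=O_*(u)$. In terms of the Fourier coefficients $\Pi_m(I,s)$ define
\begin{equation}
\chi=\sum_{0<|m|\le m_0}\frac{\Pi_m\,e^{im\theta}}{1-e^{im\omega}}=O_*(u^{1-k}).
\end{equation}
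Let $\Phi_s$ be the exact area-preserving map obtained from Eq.~\eqref{eq:nf} by replacing $(\omega,\Pi)$ with $(0,\chi)$. We compose the step with $\Phi_s^{-1}$ on the right and $\Phi_{s+1}$ on the left. Generating functions of near-identity maps add under composition, up to terms quadratic in their derivatives. On a slightly smaller domain the new step therefore has the form \eqref{eq:nf} with the perturbation
\begin{equation}
\Pi+\chi(\theta+\omega,I,s+1)-\chi(\theta,I,s)+O_*(u^{2-2k}).
\end{equation}
The last term is $O_*(u^{-k-1})$ because $k\ge3$. Replacing $s+1$ by $s$ also costs $O_*(u^{-k-1})$. After this replacement the harmonics $0<|m|\le m_0$ cancel. The harmonics $|m|>m_0$ sum to $O_*(u^{-k-1})$ once the strip is narrowed by $(\log u)/m_0$. The mean $\Pi_0$ is absorbed by replacing $\omega$ with $\omega-\partial_I\Pi_0$. This proves Eq.~\eqref{eq:ind} for $k+1$.

After fewer than $k_0$ steps we have $\Pi=O(n^{-10})$ on $|{\rm Im}\,\theta|\le\frac15\log u$, $|I-\frac12|\le\frac1{20}$. The total change of variables is real, $n$-periodic in $s$, and within $O(u^{-2})$ of the identity. Put $Y=(nD/u)(I-\frac12)$. For complex data with $|{\rm Im}\,\theta_0|\le1$ and $|Y_0|\le10$ the orbit stays in the domain for $n$ steps, and
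\begin{equation}
I_n=I_0+O(n^{-9}),\qquad \theta_n=\theta_0+\sum_{j<n}\omega(I_0,j)+O(n^{-8}).
\end{equation}
By Eq.~\eqref{eq:ind} the sum equals $\gamma-Y_0+O(u/n+u^{-2})$ with a real constant $\gamma$. Moser's theorem gives an invariant curve of the return map. In the original variables it has $I=\frac12+o(1)$ at every gate, so the speed on it is $(1+o(1))u$. \eop

\end{document}
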